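\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\tree}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mgw}{\mathsf{MGW}}
\newcommand{\rw}{\mathsf{RW}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eq}{\mathbb{E}_{\tree}}
\newcommand{\Pq}{\mathbb{P}_{\tree}}
\newcommand{\ep}{\epsilon}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title[A short proof of the CLT for biased random walk on MGW trees]
{A short proof of the central limit theorem for biased random walk
on multi-type Galton--Watson trees}
\author{Claude}
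\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17, 60K37; Secondary 60J80}
\keywords{Multi-type Galton--Watson tree, biased random walk,
quenched invariance principle, Dirichlet principle}

\begin{abstract}
Consider a supercritical multi-type Galton--Watson (MGW) tree with
finitely many types, whose mean matrix is positive regular with
Perron--Frobenius eigenvalue $\rho$. Let $X$ be the random walk on this
tree which favors the parent over each child by the factor $\rho$.
Dembo--Sun (2012) showed that if the offspring numbers have a finite
moment of order $p>4$, then on almost every infinite tree
$|X_{\flr{nt}}|/\sqrt n$ converges in law to a deterministic multiple of
reflected Brownian motion. We give a short proof which needs only $p=2$.
The walk is studied on one fixed tree, whose randomness enters only
through a strong law for averages over generations. We keep the harmonic
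coordinates of Peres--Zeitouni (2008), compute their quadratic variation
by an approximation with coboundaries, and bound the corrector by
Dirichlet's principle. No reversing measure for the environment,
coupling, or annealed limit theorem is required.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given a locally finite tree $\tree$ with root $o$ and a number
$\lambda>0$, the $\lambda$-biased random walk $\rw_\lambda(\tree)$ is the
chain $(X_t)_{t\ge0}$ which starts at $o$ and at each step moves to a
neighbor, chosen with weight $\lambda$ for the parent (if there is one)
and weight $1$ for each child. On a supercritical Galton--Watson tree with
mean offspring number $\rho$, this walk passes from transience to
recurrence at $\lambda=\rho$ \cite{Lyons}. At the critical bias its
distance $|X_t|$ from the root obeys a quenched CLT, with reflected
Brownian motion as the limit. Peres--Zeitouni \cite{PZ} proved this for
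trees with exponential moments and no leaves, and Faraud \cite{Faraud}
extended it to random environments. Dembo--Sun \cite{DS} proved it for
multi-type trees, allowing leaves and assuming a moment of order $p>4$.

The argument of \cite{PZ,DS} begins on an auxiliary tree with an infinite
line of ancestors. There the environment seen from the walker has an
explicit reversing measure, and a CLT follows by martingale approximation.
A coupling of excursions then carries the CLT to the rooted tree. In
\cite{DS} this gives an annealed result, which is made quenched by
comparing two walks on the same tree. A second route, for single-type
trees, is due to A\"id\'ekon--de~Raph\'elis \cite{AR}. They regard the edge
local times as a branching process with infinitely many types and apply
the scaling limit theorem of \cite{deR}. Their proof needs only two
moments, and it also identifies the limit of the trace of the walk.

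Here we prove the multi-type theorem directly on the rooted tree, under a
second moment assumption. The outside results we use are the
Kesten--Stigum theorem, the martingale CLT, and the principles of Thomson
and Dirichlet; each is stated below.

The model is that of \cite{DS}. Every vertex $v$ has a type $\chi_v$ in a
finite set $\cQ$. Independently of the others, a vertex of type $a$ has
$x_b$ children of type $b$, where $(x_b)_{b\in\cQ}$ is drawn from a law
$\mathbf q^a$. Write $\mgw^a$ for the law of the tree grown from a root of
type $a$, and put $A(a,b)\equiv\E_{\mathbf q^a}[x_b]$. We assume throughout:
\begin{enumerate}
\item[(H1)] Some power of $A$ has all entries positive, and the
Perron--Frobenius eigenvalue $\rho$ of $A$ exceeds $1$.
\item[(H2)] $\E_{\mathbf q^a}[(\sum_b x_b)^2]<\infty$ for every $a\in\cQ$.
\end{enumerate}
Let $(g_a)$ be the left Perron--Frobenius eigenvector with $\sum_a g_a=1$,
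and set $\mgw\equiv\sum_a g_a\mgw^a$. Since every $g_a$ is positive, an
$\mgw$-a.s.\ statement holds for any law of the root type. We write $\E$
and $\E^a$ for expectation under $\mgw$ and $\mgw^a$. With $D_k$ the
$k$-th generation of $\tree$, let
\begin{equation}\label{e:sigma}
W\equiv\lim_{k\to\infty}\rho^{-k}|D_k|,\qquad
\eta\equiv\E[W^2],\qquad \sigma^2\equiv1/\eta .
\end{equation}
The limit exists a.s., and $1\le\eta<\infty$, by Propn.~\ref{p:lln} below.

\subsection{Central limit theorems}

Let $B$ be a standard Brownian motion. Processes are viewed in
$D[0,\infty)$ with the topology of locally uniform convergence. As our
limits are continuous, the Skorokhod topology gives the same notion of
convergence in law.

\begin{thm}\label{t:main}
Assume \textup{(H1)} and \textup{(H2)}. For $\mgw$-a.e.\ infinite tree
$\tree$, the walk $X\sim\rw_\rho(\tree)$ satisfies
\[
\Big(\frac{|X_{\flr{nt}}|}{\sigma\sqrt n}\Big)_{t\ge0}
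\Longrightarrow(|B_t|)_{t\ge0}\qquad\text{as }n\to\infty.
\]
\end{thm}

The hypotheses of \cite[Thm.~1.1]{DS} imply (H1) and (H2), and $\sigma$ is
the constant of \cite[(3.1)]{DS}, where $W$ is normalized differently. Thus
Thm.~\ref{t:main} contains that theorem. It also covers the range
$2\le p\le4$, which is the first open problem of \cite{DS}. For one type
this range was settled in \cite{AR}; for several types we know of no
earlier proof.

Let $X^\cts$ be the continuous-time walk from $o$ which jumps to the parent
at rate $\rho$ and to each child at rate $1$.

\begin{cor}\label{c:cts}
Assume \textup{(H1)} and \textup{(H2)}. For $\mgw$-a.e.\ infinite $\tree$,
the processes $(|X^\cts_{nt}|/(\sigma\sqrt{2\rho n}))_{t\ge0}$ converge in
law to $|B|$.
\end{cor}

\subsection{Relation to earlier methods}

The harmonic coordinates are those of \cite{PZ,DS}, and the flow used to
bound the resistance is the one in \cite[\S6.3]{DS}, which follows
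\cite{PP}. Approximation by coboundaries is the usual proof of the mean
ergodic theorem, and its use to produce martingales goes back to Gordin
\cite{Gordin}. In \cite{PZ} the chance of meeting a vertex with large
corrector is already bounded by a conductance, which is then estimated by
counting such vertices with a large deviation bound. We estimate it by the
energy of a test function, in the spirit of Kipnis--Varadhan \cite{KV}, and
for this no rate of convergence is needed. The simplification comes from
applying one approximation (Lem.~\ref{l:cob}) both to the quadratic
variation and to this energy.

\subsection*{Outline of the paper}
\begin{itemize}
\item In \S\ref{s:avg} we state the strong law for generation averages, and
derive from it the coboundary approximation and a bound on occupation
times.
\item In \S\ref{s:clt} we prove the CLT. It is reduced in \S\ref{ss:clt} to
two estimates, on time averages (proved in \S\ref{ss:time}) and on the
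corrector (proved in \S\ref{ss:corr}).
\item In \S\ref{s:appx} we deduce the strong law from the Kesten--Stigum
theorem.
\end{itemize}

\section{Generation averages and occupation times}\label{s:avg}

We write $v_*$ for the parent of $v$ and $\partial^+v$ for its set of
children. The relation $u\le v$ means that $u$ lies on the path from $o$ to
$v$. Let $\tree^{(v)}$ be the typed subtree of $v$ and its descendants, and
let $\tree_\ell\equiv\{v:|v|\le\ell\}$. A function $f$ of a typed rooted
tree defines a function on vertices by $f(v)\equiv f(\tree^{(v)})$; in the
case of $W$ we write $W_v$, so that $W_o=W$. The norm of
$L^1\equiv L^1(\mgw)$ is denoted $\|\cdot\|$.

\subsection{The averaging operator}\label{ss:op}

Put $c_v\equiv\rho^{-|v|}$, and define an operator $P$ on functions of
trees by $Pf\equiv\rho^{-1}\sum_{v\in D_1}f(v)$. Then
\begin{equation}\label{e:P}
P^kf=\sum_{v\in D_k}c_vf(v),\qquad
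c_v\,Pf(v)=\sum_{w\in\partial^+v}c_wf(w).
\end{equation}
The number $Z_k(b)$ of vertices of type $b$ in $D_k$ has mean
$(gA^k)_b=\rho^kg_b$. Hence the branching property gives, for $f\ge0$ or
$f\in L^1$,
\begin{equation}\label{e:mean}
\E[P^kf]=\sum_b g_b\,\E^b[f]=\E f .
\end{equation}
In particular $P$ is a contraction of $L^1$. Taking for $f$ the indicator
of a null set, we also see that an almost sure property of $\tree$ is
a.s.\ shared by all the subtrees $\tree^{(v)}$. The next proposition,
proved in \S\ref{s:appx}, is all we need to know about $\mgw$.

\begin{ppn}\label{p:lln}
The limit $W$ exists a.s.\ and is a.s.\ positive when $\tree$ is infinite.
It satisfies $\E W=1$ and $\E[W^2]<\infty$. For every $f\in L^1$,
\[
P^kf\to W\,\E f\qquad\text{a.s.\ and in }L^1.
\]
\end{ppn}

Averaging over $k\le\ell$, we obtain for each $f\in L^1$ that
\begin{equation}\label{e:ball}
\lim_{\ell\to\infty}\frac1\ell\sum_{v\in\tree_\ell}c_v|f(v)|=W\|f\|
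\qquad\text{a.s.}
\end{equation}
Letting $k\to\infty$ in $P^{k+1}1=P(P^k1)$ gives $PW=W$ a.s. Thus a.s.
\begin{equation}\label{e:flow}
c_vW_v=\sum_{w\in\partial^+v}c_wW_w\qquad\text{for all }v\in\tree.
\end{equation}

\begin{lem}\label{l:cob}
If $f\in L^1$ and $\E f=0$, then for every $\delta>0$ there is a bounded
function $h$ with $\|f-(Ph-h)\|<\delta$.
\end{lem}

\begin{proof}
The function $h_k\equiv-\sum_{j=0}^{k-1}P^jf$ satisfies
$f-(Ph_k-h_k)=P^kf$, which tends to zero in $L^1$ by Propn.~\ref{p:lln}.
Fix $k$ large. Since $P$ is a contraction, any bounded $h$ close enough to
$h_k$ in $L^1$ will do.
\end{proof}

\subsection{Resistance and occupation times}\label{ss:occ}

From here until the end of \S\ref{s:clt}, ``a.e.\ $\tree$'' means
$\mgw$-a.e.\ infinite $\tree$, and we take \eqref{e:flow} and $W>0$ to hold.
The symbols $\Pq,\Eq$ refer to the walk on the fixed tree $\tree$. The
estimates $O(\cdot)$ and $o(\cdot)$ are as $\ell\to\infty$, and need not be
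uniform in $\tree$.

The walk $\rw_\rho(\tree)$ is the network walk for which the edge
$\{v_*,v\}$ has conductance $c_v$. Let $\pi(v)$ be the sum of the
conductances at $v$. Up to the a.s.\ finite time
$\tau_\ell\equiv\min\{t:|X_t|=\ell\}$, it agrees with the walk on the finite
network $\tree_\ell$. For nonempty $U\subseteq\tree_\ell\setminus\{o\}$,
the effective conductance $\cC_\ell(U)$ is $\pi(o)$ times the probability
that the walk on $\tree_\ell$ reaches $U$ before returning to $o$. We recall
two principles from \cite[Ch.~2]{LP}, with sums taken over
$v\in\tree_\ell\setminus\{o\}$:
\begin{itemize}
\item (Dirichlet) If $F(o)=0$ and $F=1$ on $U$, then
$\cC_\ell(U)\le\sum_v c_v[F(v)-F(v_*)]^2$.
\item (Thomson) If a unit flow from $o$ to $U$ sends $i_v$ from $v_*$ to
$v$, then $1/\cC_\ell(U)\le\sum_v i_v^2/c_v$.
\end{itemize}
Let $R_\ell\equiv1/\cC_\ell(D_\ell)$, and let $G_\ell(v)$ be the expected
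number of times $0\le t<\tau_\ell$ with $X_t=v$. For $t\ge1$ let $Y_t$ be
whichever of $X_{t-1},X_t$ is farther from the root, so that step $t$
crosses the edge of conductance $c_{Y_t}$ between $Y_t$ and its parent.

\begin{lem}\label{l:occ}
Let $f\in L^1$. For a.e.\ $\tree$,
\begin{enumerate}
\item[(a)] $\limsup_\ell R_\ell/\ell\le\eta/W$;
\item[(b)] $G_\ell(v)\le R_\ell\,\pi(v)$ for all $\ell\ge1$ and $v\in\tree$;
\item[(c)] $\limsup_\ell\ell^{-2}\,\Eq\sum_{t=1}^{\tau_\ell}|f(Y_t)|
\le2\eta\|f\|$. In particular $\Eq\tau_\ell=O(\ell^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{e:flow}, $i_v\equiv c_vW_v/W$ is a unit flow from $o$ to
$D_\ell$. Its energy is at most $W^{-2}\sum_{v\in\tree_\ell}c_vW_v^2$, which
is $(\eta/W+o(1))\ell$ by \eqref{e:ball}.

(b) The number of visits to $o$ before $\tau_\ell$ is geometric with mean
$G_\ell(o)=\pi(o)R_\ell$. For $|v|<\ell$, reversibility shows that
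$\pi(o)G_\ell(v)/\pi(v)$ is the expected number of visits to $o$ before
$\tau_\ell$ by the walk started at $v$. This is at most $G_\ell(o)$. For
$|v|\ge\ell$ we have $G_\ell(v)=0$.

(c) By (b), the expected number of crossings of $\{v_*,v\}$ up to time
$\tau_\ell$ is at most $R_\ell c_v$ in each direction. So the expectation in
(c) is at most $2R_\ell\sum_{v\in\tree_\ell}c_v|f(v)|$, and we apply (a) and
\eqref{e:ball}.
\end{proof}

\section{Harmonic coordinates and the quenched CLT}\label{s:clt}

Following \cite{PZ}, define the harmonic coordinate $S_v$ and the corrector
$\Delta_v$ by
\[
S_v\equiv\sum_{o<u\le v}W_u,\qquad
\Delta_v\equiv S_v-\eta|v|=\sum_{o<u\le v}(W_u-\eta).
\]
Equation \eqref{e:flow} says that $S$ is harmonic for the walk at every
$v\ne o$. The theorem rests on two estimates for the walk stopped at
$\tau_\ell$.

\begin{ppn}\label{p:time}
Let $f\in L^1$. For a.e.\ $\tree$,
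\[
\sup_{m\ge0}\,\Eq\bigg|\sum_{t=1}^{m\wedge\tau_\ell}[f(Y_t)-\E f]\bigg|
=o(\ell^2).
\]
\end{ppn}

\begin{ppn}\label{p:corr}
For a.e.\ $\tree$, $\ell^{-1}\max_{t\le\tau_\ell}|\Delta_{X_t}|\to0$ in
$\Pq$-probability.
\end{ppn}

\subsection{Proof of the CLT}\label{ss:clt}

We use the martingale CLT in the following form
(\cite[Thm.~7.1.4]{EK}; see also \cite[Thm.~2.1(i)]{Whitt}). For each $n$
let $(M^n_j)_{j\ge0}$ be a martingale with $M^n_0=0$. Suppose that for
every $t>0$ the sum $\sum_{1\le j\le nt}(M^n_j-M^n_{j-1})^2$ tends to $t$ in
probability, and $\max_{1\le j\le nt}|M^n_j-M^n_{j-1}|$ tends to zero in
mean. Then $(M^n_{\flr{nt}})_{t\ge0}\Rightarrow B$.

\begin{proof}[Proof of Thm.~\ref{t:main}]
\emph{Step 1: the martingale.}
We give each excursion from the root a random sign. Let
$\xi_1,\xi_2,\ldots$ be i.i.d.\ uniform signs independent of $X$, let $L_t$
be the number of times $0\le s<t$ with $X_s=o$, and set
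\[
M_0\equiv0,\qquad M_t\equiv\xi_{L_t}S_{X_t}\quad(t\ge1).
\]
This is a martingale for the filtration generated by
$(X_t,\xi_{L_t})_{t\ge1}$. Indeed, if $X_t\ne o$ then the sign does not
change and $S$ is harmonic at $X_t$, while if $X_t=o$ then $M_t=0$ and
$M_{t+1}$ carries a fresh sign. Moreover
\[
|M_t|=\eta|X_t|+\Delta_{X_t},\qquad |M_t-M_{t-1}|=W_{Y_t}.
\]

\smallskip\noindent\emph{Step 2: choice of the stopping level.}
For a.e.\ $\tree$ there is a positive nonincreasing sequence $\ep_\ell\to0$
such that
\begin{align}
\Pq\Big(\max_{t\le\tau_\ell}|\Delta_{X_t}|\ge\ep_\ell\ell\Big)
&\le\ep_\ell,\label{e:one}\\
\sup_{m\ge0}\,\Eq\bigg|\sum_{t=1}^{m\wedge\tau_\ell}(W_{Y_t}^2-\eta)\bigg|
&\le\ep_\ell\ell^2,\label{e:two}\\
\Eq\max_{1\le t\le\tau_\ell}W_{Y_t}^2&\le\ep_\ell\ell^2.\label{e:three}
\end{align}
The first bound is Propn.~\ref{p:corr}, and the second is
Propn.~\ref{p:time} for $f=W^2$. For the third, put
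$f_K\equiv W^2\Ind{W^2>K}$ for integer $K$. The maximum is at most
$K+\sum_{t=1}^{\tau_\ell}f_K(Y_t)$, and $\|f_K\|\to0$ as $K\to\infty$, so
its mean is $o(\ell^2)$ by Lem.~\ref{l:occ}(c).

Fix such a tree, and choose integers $\ell=\ell(n)$ with
\begin{equation}\label{e:level}
\ell^2/n\to\infty,\qquad\ep_\ell\,\ell^2/n\to0;
\end{equation}
for instance
$\ell(n)=\lceil\sqrt n\,(\ep_{\lceil\sqrt n\rceil})^{-1/4}\rceil$. Write
$\tau\equiv\tau_{\ell(n)}$.

\smallskip\noindent\emph{Step 3: conclusion.}
Fix $t>0$. By \eqref{e:two},
$\Eq[M^2_{\flr{nt}\wedge\tau}]\le\eta nt+\ep_\ell\ell^2$. Outside the event
in \eqref{e:one} we have $|M_\tau|\ge(\eta-\ep_\ell)\ell$. Chebyshev's
inequality therefore gives, for large $n$,
\begin{equation}\label{e:exit}
\Pq(\tau\le nt)\le\ep_\ell+
\frac{\eta nt+\ep_\ell\ell^2}{(\eta-\ep_\ell)^2\ell^2}\longrightarrow0 .
\end{equation}
Now let $M^n_j\equiv M_{j\wedge\tau}/\sqrt{\eta n}$. By \eqref{e:two},
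\eqref{e:level} and \eqref{e:exit}, the sum of its squared increments up to
time $nt$ tends to $t$ in probability. By \eqref{e:three} and
\eqref{e:level}, its largest increment tends to zero in mean square. Hence
$(M^n_{\flr{nt}})_{t\ge0}\Rightarrow B$. Finally, with probability tending
to one we have $\tau>nt$ and
\[
\max_{j\le nt}\bigg||M^n_j|-\frac{|X_j|}{\sigma\sqrt n}\bigg|
=\max_{j\le nt}\frac{|\Delta_{X_j}|}{\sqrt{\eta n}}
\le\frac{\ep_\ell\ell}{\sqrt{\eta n}} .
\]
The right side tends to zero by \eqref{e:level}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:cts}]
Let $X$ be the jump chain of $X^\cts$ and $\zeta_m$ the time of the $m$-th
jump. The jump rate at $v$ is
$\kappa_v\equiv|\partial^+v|+\rho\Ind{v\ne o}\ge1$. Among the first $m$
steps, exactly $(m-|X_m|)/2$ go toward the root. Consequently
\[
\zeta_m-\sum_{t<m}\frac1{\kappa_{X_t}}\qquad\text{and}\qquad
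\frac{m-|X_m|}2-\sum_{t<m}\frac{\rho\,\Ind{X_t\ne o}}{\kappa_{X_t}}
\]
are martingales whose increments have variance at most $1$, so both are
$o(m)$ in probability. The same is true of $|X_m|$ and $L_m$ by
Thm.~\ref{t:main}, since $B$ spends no time at zero. Thus
$\zeta_m/m\to1/(2\rho)$ in probability. By monotonicity, the number of jumps
by time $nt$, divided by $n$, tends to $2\rho t$ locally uniformly in
probability. The corollary follows from Thm.~\ref{t:main} by this time
change.
\end{proof}

\subsection{Time averages}\label{ss:time}

\begin{proof}[Proof of Propn.~\ref{p:time}]
We may assume $\E f=0$. Given $\delta>0$, take a bounded $\tilde f$ with
$\|f-\tilde f\|<\delta$. Applying Lem.~\ref{l:cob} to $f+Pf$, we find a
bounded $h$ such that
\[
r\equiv\tilde f+P\tilde f-(Ph-h)\qquad\text{has}\qquad\|r\|<3\delta .
\]
Let $K\equiv\sup|\tilde f|+\sup|h|$, and consider
\[
N_m\equiv\sum_{t=1}^m\tilde f(Y_t)-\sum_{o<u\le X_m}h(u).
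\]
A step from $v$ to its parent changes $N$ by $(\tilde f+h)(v)$, and a step
to a child $w$ changes it by $(\tilde f-h)(w)$. By \eqref{e:P}, the mean
increment from $v\ne o$ is therefore
\[
\frac1{\pi(v)}\Big[c_v(\tilde f+h)(v)
+\sum_{w\in\partial^+v}c_w(\tilde f-h)(w)\Big]=\frac{c_v\,r(v)}{\pi(v)} .
\]
All increments, including those from $o$, are at most $K$ in absolute
value. Split $N$ into its martingale part and the sum of its mean
increments, and stop at $m\wedge\tau_\ell$. The first part has second moment
at most $K^2\Eq\tau_\ell$. Bounding the second part by
Lem.~\ref{l:occ}(b), we get
\[
\Eq|N_{m\wedge\tau_\ell}|\le K(\Eq\tau_\ell)^{1/2}+KR_\ell\,\pi(o)
+R_\ell\sum_{v\in\tree_\ell}c_v|r(v)| .
\]
By Lem.~\ref{l:occ} and \eqref{e:ball}, the first two terms are $O(\ell)$
and the third is at most $(3\eta\delta+o(1))\ell^2$. On the other hand,
\[
\bigg|\sum_{t=1}^{m\wedge\tau_\ell}f(Y_t)-N_{m\wedge\tau_\ell}\bigg|
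\le K\ell+\sum_{t=1}^{\tau_\ell}|(f-\tilde f)(Y_t)|,
\]
and the mean of the right side is at most $(2\eta\delta+o(1))\ell^2$ by
Lem.~\ref{l:occ}(c). Neither bound depends on $m$. Letting $\delta\to0$
along a sequence completes the proof.
\end{proof}

\subsection{Control of the corrector}\label{ss:corr}

We first show that \eqref{e:ball} has a version with slowly changing
weights. Call a sequence of functions $\psi_\ell:\tree\to[-1,1]$
\emph{flat} if
\begin{equation}\label{e:flat}
\sum_{v\in\tree_\ell\setminus\{o\}}c_v|\psi_\ell(v)-\psi_\ell(v_*)|=o(\ell).
\end{equation}

\begin{lem}\label{l:flat}
Let $f\in L^1$ with $\E f=0$. For a.e.\ $\tree$, every flat sequence
satisfies
\[
\max_{k\le\ell}\bigg|\sum_{v\in\tree_k}c_vf(v)\psi_\ell(v)\bigg|=o(\ell).
\]
\end{lem}

\begin{proof}
By Lem.~\ref{l:cob}, write $f=Ph-h+r$ with $h$ bounded and $\|r\|<\delta$.
By \eqref{e:ball}, $r$ contributes at most $(W\delta+o(1))\ell$. By
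\eqref{e:P}, the contribution of $Ph-h$ equals
\[
\sum_{v\in\tree_k\setminus\{o\}}c_vh(v)[\psi_\ell(v_*)-\psi_\ell(v)]
+\sum_{v\in D_{k+1}}c_vh(v)\psi_\ell(v_*)-h(o)\psi_\ell(o).
\]
Uniformly in $k\le\ell$, the first sum is $o(\ell)$ by \eqref{e:flat}, and
the other two terms are $O(1)$ because $\rho^{-k}|D_k|$ converges. Now let
$\delta\to0$ along a sequence. The exceptional set of trees comes from
\eqref{e:ball}, so it does not depend on $(\psi_\ell)$.
\end{proof}

\begin{proof}[Proof of Propn.~\ref{p:corr}]
Fix $\ep>0$, and define
\[
\phi(x)\equiv\max\{-1,\min\{x,1\}\},\qquad
\psi(v)\equiv\psi_\ell(v)\equiv\phi\Big(\frac{\Delta_v}{\ep\ell}\Big).
\]
Then $\psi(o)=0$ and
\begin{equation}\label{e:lip}
|\psi(v)-\psi(v_*)|\le\frac{|W_v-\eta|}{\ep\ell}.
\end{equation}
By \eqref{e:ball}, the sum in \eqref{e:flat} is $O(1)$ both for $\psi_\ell$
and for $\psi_\ell^2$, so these two sequences are flat. We will use $\psi^2$
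as the test function in Dirichlet's principle.

\smallskip\noindent\emph{Step 1: $\psi^2$ is small on average.}
The function $\Phi(x)\equiv\int_0^x\phi$ is convex, so
$\Phi(y)-\Phi(x)\le(y-x)\phi(y)$. Also $\phi^2\le2\Phi$. Summing along the
path from $o$ to $v$ gives
\[
\psi(v)^2\le2\Phi\Big(\frac{\Delta_v}{\ep\ell}\Big)
\le\frac2{\ep\ell}\sum_{o<u\le v}(W_u-\eta)\psi(u).
\]
Multiply by $c_vW_v$ and sum over $v\in D_k$. By \eqref{e:flow}, the weights
$c_vW_v$ of the descendants of $u$ in $D_k$ add up to $c_uW_u$. Hence
\[
\sum_{v\in D_k}c_vW_v\psi(v)^2
\le\frac2{\ep\ell}\sum_{u\in\tree_k}c_uW_u(W_u-\eta)\psi(u).
\]
The function $W(W-\eta)$ is integrable, and it has mean zero because
$\E W=1$ and $\eta=\E[W^2]$. So by Lem.~\ref{l:flat} the right side is
$o(1)$, uniformly in $k\le\ell$. Summing over $k$ gives
$\sum_{v\in\tree_\ell}c_vW_v\psi(v)^2=o(\ell)$. For any fixed $f\in L^1$ we
now apply Lem.~\ref{l:flat} to $f-W\,\E f$ and the flat sequence
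$\psi_\ell^2$. It follows that for a.e.\ $\tree$,
\begin{equation}\label{e:small}
\sum_{v\in\tree_\ell}c_vf(v)\psi(v)^2=o(\ell).
\end{equation}

\smallskip\noindent\emph{Step 2: vertices with large corrector are hard to
reach.}
Let $U\equiv\{v\in\tree_\ell:|\Delta_v|\ge\ep\ell\}$, which we may suppose
nonempty, and let $q\equiv(W-\eta)^2\in L^1$. The function $\psi^2$
vanishes at $o$ and equals $1$ on $U$. By \eqref{e:lip},
\[
[\psi(v)^2-\psi(v_*)^2]^2
\le\frac{2q(v)}{(\ep\ell)^2}\,[\psi(v)^2+\psi(v_*)^2].
\]
Apply Dirichlet's principle, using \eqref{e:P} to group the terms
containing $\psi(v_*)^2$ by the parent $v_*$. This gives
\[
\cC_\ell(U)\le\frac2{(\ep\ell)^2}
\sum_{v\in\tree_\ell}c_v\,(q+Pq)(v)\,\psi(v)^2=o(1/\ell),
\]
where the last step is \eqref{e:small} for $f=q+Pq$. Each excursion from
$o$ which begins before $\tau_\ell$ has conditional probability at most
$\cC_\ell(U)/\pi(o)$ of reaching $U$ by time $\tau_\ell$. The expected
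number of these excursions is $G_\ell(o)$. By Lem.~\ref{l:occ}, therefore,
\[
\Pq\Big(\max_{t\le\tau_\ell}|\Delta_{X_t}|\ge\ep\ell\Big)
\le R_\ell\,\cC_\ell(U)=O(\ell)\cdot o(1/\ell)\longrightarrow0 .
\]
For a.e.\ $\tree$ this holds for all rational $\ep>0$ at once.
\end{proof}

\section{Appendix: the strong law for generation averages}\label{s:appx}

We quote the Kesten--Stigum theorem (\cite{KS}; see also
\cite[\S V.6]{AN}). Assume (H1) and $\E_{\mathbf q^a}[x_b\log^+x_b]<\infty$
for all $a,b$, a condition implied by (H2). Then, for any root type, there
is a finite random variable $W$, a.s.\ positive when $\tree$ is infinite,
such that
\begin{equation}\label{e:ks}
\rho^{-k}Z_k(b)\to g_bW\qquad\text{a.s., for all }b\in\cQ.
\end{equation}
Summing over $b$ shows that this is the $W$ of \eqref{e:sigma}. The passage
from \eqref{e:ks} to Propn.~\ref{p:lln} is a classical truncation argument
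(compare \cite{Kurtz,Nerman}), which we give in full.

\begin{proof}[Proof of Propn.~\ref{p:lln}]
Let $\cF_k$ be the $\sigma$-field generated by $\tree_k$ with its types.
Given $\cF_k$, the subtrees $\tree^{(v)}$, $v\in D_k$, are independent with
laws $\mgw^{\chi_v}$. Together with \eqref{e:mean}, this shows that for
$f\in L^2(\mgw)$,
\begin{equation}\label{e:var}
\E\big[(P^kf-\E[P^kf\mid\cF_k])^2\big]
\le\rho^{-2k}\,\E\sum_{v\in D_k}f(v)^2=\rho^{-k}\,\E[f^2].
\end{equation}

Let $(e_a)$ be the right Perron--Frobenius eigenvector with
$\sum_a g_ae_a=1$. Then $\mathfrak Z_k\equiv\sum_{v\in D_k}c_ve_{\chi_v}$ is
an $(\cF_k)$-martingale of mean one, and it tends to $W$ by \eqref{e:ks}.
We have $\mathfrak Z_{k+1}=P^k\mathfrak Z_1$, and
$\E[\mathfrak Z_1^2]<\infty$ by (H2). So \eqref{e:var} gives
$\E[(\mathfrak Z_{k+1}-\mathfrak Z_k)^2]\le\rho^{-k}\E[\mathfrak Z_1^2]$.
The martingale is thus bounded in $L^2$, whence $\E W=1$ and
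$\E[W^2]<\infty$.

For the last assertion we may take $f\ge0$. Put
$f_k\equiv f\Ind{f\le\rho^k}$. Summing geometric series gives
\[
\sum_{k\ge0}\rho^k\,\mgw(f>\rho^k)\le\frac{\rho\,\E f}{\rho-1},\qquad
\sum_{k\ge0}\rho^{-k}\,\E[f_k^2]\le\frac{\rho\,\E f}{\rho-1}.
\]
By \eqref{e:mean}, the first sum is the expected number of vertices $v$
with $f(v)>\rho^{|v|}$. Hence a.s.\ $P^kf=P^kf_k$ for all large $k$. The
second bound and \eqref{e:var} show that
$P^kf_k-\E[P^kf_k\mid\cF_k]\to0$ a.s. Finally, by \eqref{e:ks} and monotone
convergence,
\[
\E[P^kf_k\mid\cF_k]=\sum_b\rho^{-k}Z_k(b)\,\E^b[f_k]
\longrightarrow W\sum_b g_b\,\E^b[f]=W\,\E f\qquad\text{a.s.}
\]
This proves the a.s.\ convergence. Since $P^kf\ge0$ and
$\E[P^kf]=\E f=\E[W\,\E f]$, Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\end{document}
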